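# IMAGINARY QUADRATIC FIELDS $k$ WITH UNRAMIFIED SEMISIMPLE 2-ADIC LIE EXTENSIONS OF $k_\infty$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $k_\infty$ be the cyclotomic $\mathbb Z_2$-extension of an imaginary quadratic field $k$. We show that for almost all $k$ there is an infinite, everywhere unramified pro-2 extension of $k_\infty$ whose Galois group is a 2-adic Lie group with semisimple Lie algebra. One such field is $k=\mathbb Q(\sqrt{-13\cdot19\cdot29\cdot149})$.

## 1. Introduction

Let $k$ be a number field, $p$ a prime, and $k_\infty$ the cyclotomic $\mathbb Z_p$-extension of $k$. Write $G(k)$ and $G(k_\infty)$ for the Galois groups of the maximal unramified pro-$p$ extensions of $k$ and $k_\infty$. We call a compact $p$-adic Lie group *semisimple* if its Lie algebra is nonzero and semisimple.

Fontaine and Mazur [5] conjecture that every $p$-adic analytic quotient of $G(k)$ is finite. Solvable quotients of open subgroups are finite by class field theory, so the conjecture says that $G(k)$ has no semisimple quotient. The group $G(k_\infty)$ maps onto $\mathbb Z_p^\lambda$, where $\lambda$ is the Iwasawa invariant. The question corresponding to the conjecture is therefore whether $G(k_\infty)$ can have a semisimple quotient.

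Wingberg [13] studied the conjecture in the cyclotomic tower of a CM-field, and Mizusawa [8] surveys the problems concerning $G(k_\infty)$. For $p=2$ and $k$ imaginary quadratic, Mizusawa and Ozaki [10] determined when $G(k_\infty)$ is abelian, and Mizusawa [9] found the metacyclic cases and some metabelian families. The question is also close to that of Coleman and Greenberg on two-dimensional representations which split at $p$. There Ghate and Vatsal [6] and Castella and Wang-Erickson [3] proved finiteness and nonexistence theorems for such representations without complex multiplication. We know of no published example of a semisimple quotient of $G(k_\infty)$.

In this paper we take $p=2$ and show that such quotients exist over almost all imaginary quadratic fields. Let $\varepsilon_m$ denote the fundamental unit of $\mathbb Q(\sqrt m)$. We call a quadruple of distinct primes $(p_1,p_2,p_3,p_4)$ *admissible* if

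A) $p_1\equiv p_3\equiv p_4\equiv5$ and $p_2\equiv3 \bmod 8$;

B) for $i\ne j$, we have $(p_i/p_j)=-1$ exactly when $|i-j|=1$;

C) $(\varepsilon_{p_1}/p_3)=(\varepsilon_{p_1}/p_4)=(\varepsilon_{2p_3}/p_4)=-1$.

In C), the symbol $(\varepsilon_m/q)$ is the quadratic character of $\varepsilon_m$ modulo a prime ideal above $q$. By A) and B), the prime $q\equiv1\bmod4$ splits in $\mathbb Q(\sqrt m)$ and $\varepsilon_m$ has norm $-1$, so the choice of the prime ideal is immaterial.

**Theorem 1.** *For every admissible quadruple there is a continuous representation*
$$\rho:\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\longrightarrow \mathrm{PGL}_2(\overline{\mathbb Q}_2)$$
*with the following property. If $k$ is an imaginary quadratic field with $p_1p_2p_3p_4\mid\operatorname{disc}k$, then the restriction of $\rho$ to $k_\infty$ is everywhere unramified, and its image is a semisimple pro-2 group. In particular, $G(k_\infty)$ has a semisimple quotient.*

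**Theorem 2.** *Let $N$ be a positive integer. The imaginary quadratic fields $k$ for which $G(k_\infty)$ has a semisimple quotient of dimension at least $N$ have density $1$, when fields are ordered by $|\operatorname{disc}k|$.*

The quadruple $(29,19,13,149)$ is admissible. Conditions A) and B) are quickly checked, and C) holds because the last column of Table 1 consists of nonresidues. Thus Theorem 1 applies to the field of discriminant $-1067287$.

TABLE 1

| $m$ | $\varepsilon_m$ | $q$ | $\sqrt m \bmod q$ | $\varepsilon_m \bmod q$ |
|---|---|---|---|---|
| $29$ | $(5+\sqrt{29})/2$ | $13$ | $4$ | $11$ |
| $29$ | $(5+\sqrt{29})/2$ | $149$ | $25$ | $15$ |
| $26$ | $5+\sqrt{26}$ | $149$ | $18$ | $23$ |

Over $\mathbb Q$ the representation $\rho$ is infinitely ramified at 2, so it does not contradict the conjecture of Fontaine and Mazur itself.

The proof runs as follows. We let $\rho$ take values in the units of Hamilton's quaternions, which commute modulo 2 (Section 2). As a consequence, we need to know the relations of the relevant Galois group (Section 3) only in a quotient of class 2. This quotient is described by Legendre symbols and by the units of two real quadratic fields (Section 4). In Section 5 we solve the resulting equations in characteristic 2 and lift an isolated solution.

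Constructing representations from a pro-$p$ presentation goes back to Boston [2]. Lifting by means of a finiteness statement and a count of equations is an argument of Böckle [1].

## 2. Group Theoretic Preliminaries

We write $[x,y]=x^{-1}y^{-1}xy$. For a pro-2 group $F$, let $F_2$ be the Frattini subgroup and put $F_3=F_2^2[F_2,F]$. Subgroups are closed and homomorphisms are continuous.

In this section $R$ is a complete Noetherian local domain of characteristic 0, with maximal ideal $\mathfrak m$ and finite residue field of characteristic 2. Let
$$H=R\oplus R\mathbf i\oplus R\mathbf j\oplus R\mathbf k,\qquad \mathbf i^2=\mathbf j^2=-1,\quad \mathbf{ij}=-\mathbf{ji}=\mathbf k .$$
A quaternion $X$ has a real part $\operatorname{Re}X$, a vector part $v(X)\in R^3$ and a norm $\mathrm N(X)$. It is called *pure* if $\operatorname{Re}X=0$.

The ring $H/2H$ is the group ring of the four group over $R/2R$, so it is commutative and local. Hence $P(R)=H^\times/R^\times$ is a pro-2 group. A pure unit has order 2 in $P(R)$.

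For $\alpha=(a,b)\in R^2$ and $\tau\in R$, define the unit
$$\langle\alpha,\tau\rangle=(1-\tau)+(\tau+b)\,\mathbf i+(\tau+a)\,\mathbf j+(\tau+a+b)\,\mathbf k .$$
It is pure if $\tau=1$. We put $(a,b)\wedge(a',b')=ab'-a'b$ and $w=\mathbf i+\mathbf j+\mathbf k=\langle0,1\rangle$.

**Lemma 1.** *Let $v,v',v''$ be the vector parts of $\langle\alpha,\tau\rangle$, $\langle\alpha',\tau'\rangle$, $\langle\alpha'',\tau''\rangle$. The following congruences hold modulo 2.*

a) $v\cdot v'\equiv\tau\tau'+\alpha\wedge\alpha'$ *and* $\det(v,v',w)\equiv\alpha\wedge\alpha'$.

b) *If $\tau=\tau'=\tau''=1$, then* $\det(v,v',v'')\equiv\alpha\wedge\alpha'+\alpha\wedge\alpha''+\alpha'\wedge\alpha''$.

c) $\langle\alpha,\tau\rangle\langle\alpha',\tau'\rangle\equiv\langle\alpha+\alpha',\ \tau+\tau'+\alpha\wedge\alpha'\rangle$. *In particular* $\langle\alpha,\tau\rangle^2\equiv1$.

*Proof.* The first congruence is obtained by multiplying out. The linear map $(a,b,\tau)\mapsto v$ has determinant 1, which gives the rest of a), and b).

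For c) we work modulo 2. The elements $\langle\alpha,\tau\rangle$ are exactly those $q_0+q_1\mathbf i+q_2\mathbf j+q_3\mathbf k$ with $\sum q_n=1$, so they form a group. Here $a=q_1+q_3$, $b=q_2+q_3$ and $\tau=1+q_0$. The ring homomorphism $\mathbf j\mapsto1$ sends $\langle\alpha,\tau\rangle$ to $1+a(1+\mathbf i)$, and $(1+\mathbf i)^2=0$. Hence $a$ is additive, and similarly so is $b$. Finally, the real part of the product is
$$(1+\tau)(1+\tau')+v\cdot v'=1+\tau+\tau'+\alpha\wedge\alpha'.\qquad\square$$

For $X,Y\in H^\times$ put
$$h(X,Y)=(YX)^{-1}\bigl(v(X)\times v(Y)\bigr).$$
For an ideal $I\subseteq R$, let $P_I$ be the image of $1+2IH$ in $P(R)$. This is a normal subgroup.

**Lemma 2.** a) *For $h=h(X,Y)$ we have $[X,Y]=1+2h$, $\operatorname{Re}h=-\mathrm N(h)$ and $\operatorname{Re}(Xh)=0$.*

b) *The group $P_I/P_{\mathfrak mI}$ is central in $P(R)/P_{\mathfrak mI}$, and $1+2h\mapsto v(h)$ identifies it with $(I/\mathfrak mI)^3$.*

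c) *Any homomorphism from a pro-2 group $F$ to $P(R)$ maps $F_2$ into the image of $1+2H$, and $F_3$ into the image of $1+4H$.*

*Proof.* a) The first formula follows from $XY-YX=2\,v(X)\times v(Y)$. The second says that a commutator has norm 1. The third says that $X[X,Y]=Y^{-1}XY$ has the same real part as $X$.

b) The map is well defined and additive. If $v(h)\equiv0\bmod\mathfrak mI$, then dividing $1+2h$ by its real part gives an element of $1+2\mathfrak mIH$. So the kernel is $P_{\mathfrak mI}$. Conjugation acts trivially on $IH/\mathfrak mIH$ because $H/\mathfrak mH$ is commutative.

c) The identity $X^2=2\operatorname{Re}(X)X-\mathrm N(X)$ shows that squares lie in $R^\times(1+2H)$. Squares of elements of $1+2H$ lie in $1+4H$. By a), so do their commutators with arbitrary units. □

The next proposition recognizes a semisimple group from its reduction. We use the embedding $P(\mathcal O)\subset\mathrm{PGL}_2(\overline{\mathbb Q}_2)$ obtained by splitting the quaternion algebra.

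**Proposition 1.** *Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_2$. Let $\mathcal G\subseteq P(\mathcal O)$ be a subgroup containing the classes of four pure units $X_1,\dots,X_4$, any three of which are linearly independent modulo $\mathfrak m$. Then $\mathcal G$ is semisimple.*

*Proof.* Let $V$ be the space of pure quaternions over $\overline{\mathbb Q}_2$. It is the Lie algebra of $\mathrm{PGL}_2$, and $\mathcal G$ acts on it by conjugation, preserving the dot product. The eigenspaces of $X_i$ are the line through $X_i$ and the plane orthogonal to it.

Suppose that $\mathcal G$ stabilizes a line, spanned by a primitive integral vector $n$. Then each $X_i$ is parallel or orthogonal to $n$. But after reduction at most one of the $X_i$ is parallel to $n$, and at most two are orthogonal to $n$. So there is no stable line. Taking orthogonal complements, there is no stable plane either, and $V$ is irreducible.

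A finite 2-group has no irreducible representation of dimension 3. Hence the compact 2-adic Lie group $\mathcal G$ is infinite, and its Lie algebra $\mathfrak g\subset V$ is nonzero. The $\overline{\mathbb Q}_2$-span of the radical of $\mathfrak g$ is a solvable $\mathcal G$-stable subalgebra of $V$. It cannot be $V$, so it is $0$. □

## 3. Number Theoretic Preliminaries

For a place $\nu$ of $\mathbb Q$, let $D_\nu$ be the Galois group of the maximal 2-extension of $\mathbb Q_\nu$. These pro-2 groups have one relation each:
$$D_\infty=\langle c\mid c^2\rangle,\qquad D_q=\langle x,y\mid yxy^{-1}x^{-q}\rangle,\qquad D_2=\langle a,b,d\mid a^2b^4[b,d]\rangle .$$
Here $q$ is an odd prime, $x$ generates the inertia group and $y$ is a Frobenius element. See [7, Ch. 10], and [12] for $D_2$.

**Proposition 2.** *Let $S$ be a finite set of places containing $2$ and $\infty$. Let $G_S$ be the Galois group of the maximal 2-extension of $\mathbb Q$ unramified outside $S$, and let $\widetilde F\to G_S$ be a minimal free presentation. For each $\nu\in S$, lift the generators of $D_\nu$ to $\widetilde F$ in any way. Then the local relators generate the kernel as a normal subgroup, and any one of them may be omitted.*

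*Proof.* See Koch [7, Ch. 6 and 11]. The assertion is equivalent to the injectivity of
$$H^2(G_S,\mathbb F_2)\to\bigoplus_{\nu\in S,\ \nu\ne\nu_0}H^2(D_\nu,\mathbb F_2)$$
for each $\nu_0\in S$. This holds because $\mathbb Z[1/S]$ has trivial class group, so that the left side embeds in its Brauer group, and because the local invariants of a Brauer class have sum 0. □

From now on we fix an admissible quadruple. We put $p_2^*=-p_2$, and $p_i^*=p_i$ for $i\neq2$. Then $p_i^*\equiv5\bmod8$ for all $i$.

Let $\widetilde{\mathbb Q}_2$ be the compositum of the unramified and the cyclotomic $\mathbb Z_2$-extension of $\mathbb Q_2$. Let $\Omega$ be the maximal 2-extension of $\mathbb Q$ such that

1. $\Omega$ is unramified outside $S=\{2,p_1,\dots,p_4,\infty\}$;
2. each $p_i$ has ramification index at most 2;
3. the completions above 2 of the finite subextensions lie in $\widetilde{\mathbb Q}_2$.

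Put $G=\operatorname{Gal}(\Omega/\mathbb Q)$. The field $\Omega$ contains $\mathbb Q_\infty$ and all the $\sqrt{p_i^*}$. Finally, let $F$ be the pro-2 group
$$F=\langle x_0,x_1,\dots,x_4\mid x_1^2,\ x_2^2,\ x_3^2,\ x_4^2\rangle .$$

**Proposition 3.** *There is a surjection $F\to G$ sending $x_0,x_1,\dots,x_4$ to generators of inertia groups at $2,p_1,\dots,p_4$, and there are elements $y_0,\dots,y_4\in F$, with the following properties.*

a) *Let $c\in F$ be any preimage of a complex conjugation. Then the kernel is generated as a normal subgroup by any five of the six elements*
$$r_i=[x_i,y_i]\quad(0\le i\le4),\qquad r_\infty=c^2 .$$

b) *Modulo $F_2$ we have*
$$y_1\equiv x_0x_2,\quad y_2\equiv x_0x_1x_3,\quad y_3\equiv x_0x_2x_4,\quad y_4\equiv x_0x_3,\quad c\equiv x_2 .$$

*Proof.* Put $\iota=ab^2\in D_2$. Setting $\iota=1$ turns the relator of $D_2$ into $[b,d]$. The resulting group $\mathbb Z_2^2$ is the largest torsion-free abelian quotient of $D_2$, hence it is $\operatorname{Gal}(\widetilde{\mathbb Q}_2/\mathbb Q_2)$.

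Replace $b,d$ by a basis $x_0,y_0$ of the free pro-2 group on $b,d$ such that $x_0$ generates the inertia subgroup of this quotient. This does not change the normal closure of the commutator. For $1\le i\le4$ let $x_i,y_i$ be the generators of $D_{p_i}$, with $y_i$ chosen to fix $\sqrt{p_i^*}$.

The Frattini quotient of $G_S$ is the Galois group of $\mathbb Q(\sqrt{-1},\sqrt2,\sqrt{p_1^*},\dots,\sqrt{p_4^*})$. On the last five square roots, $x_0,\dots,x_4$ act as the dual basis, and $\iota$ acts trivially. Since $\iota$ is not in the Frattini subgroup of $D_2$, it moves $\sqrt{-1}$. So we may take $\widetilde F$ to be free on $\iota,x_0,\dots,x_4$.

By the definition of $\Omega$, the group $G$ is obtained from $G_S$ by imposing the relations $\iota=x_1^2=\dots=x_4^2=1$. The same relations turn $\widetilde F$ into $F$, and they turn the local relators into elements with the same normal closures as the $r_i$. The kernel of $F\to G$ is the image of the kernel of $\widetilde F\to G_S$, so every choice of $c$ comes from a lift allowed in Proposition 2. This proves a).

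For $1\le i\le4$, the element $y_i$ moves $\sqrt2$ by A). For $j\neq i$, it moves $\sqrt{p_j^*}$ exactly when $|i-j|=1$, by B). Of the five square roots, complex conjugation moves only $\sqrt{p_2^*}$. This proves b). □

## 4. Arithmetic of some Ray Class Fields

We need to know $c$ modulo $F_3$. It can be read off from three fields of degree 8 or 16. The link between unit symbols and the reality of such fields is classical, see Scholz [11].

**Lemma 3.** *Let $p\equiv5\bmod8$ be a prime, $m\in\{p,2p\}$ and $E=\mathbb Q(\sqrt m)$. Let $q\equiv1\bmod4$ be a prime which splits in $E$, and assume that $(\varepsilon_m/q)=-1$. Then there is a totally complex normal 2-extension $M/\mathbb Q$ containing $E$ such that*

a) *$M/E$ is unramified outside $q\infty$, with ramification index at most 2 above $q$;*

b) *the Frattini subgroup of $\operatorname{Gal}(M/\mathbb Q)$ has order at most 2.*

*Proof.* By genus theory and the criterion of Rédei and Reichardt, the 2-class number $h_2$ of $E$ is 1 for $m=p$ and 2 for $m=2p$. This holds in the strict as well as the wide sense, and $\varepsilon_m$ has norm $-1$. In particular, totally positive units are squares.

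Divide the ray class group of $E$ modulo $q\infty_1\infty_2$ by the image of the squares in $(\mathcal O_E/q)^\times$, and let $M$ be the class field belonging to the 2-part of the quotient. Then $M/\mathbb Q$ is normal and satisfies a). The group $(\mathcal O_E/q)^\times$ modulo squares has order 4, and the totally positive units have trivial image in it. Hence $(M:E)=4h_2$.

The field $M$ contains $\mathbb Q(\sqrt m,\sqrt p,\sqrt q)$, which has degree $4h_2$ over $\mathbb Q$. This gives b).

The maximal totally real subfield of $M$ is obtained by the same construction with the modulus $q$. In that case the unit $\varepsilon_m$ has nontrivial image, so the degree over $E$ is at most $2h_2$. Thus $M$ is not totally real, and being normal it is totally complex. □

**Proposition 4.** *The element $c$ in Proposition 3 can be chosen so that*
$$c\equiv x_2\,[x_1,x_3]\,[x_1,x_4]\,[x_3,x_4]\mod F_3 .$$

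*Proof.* The group $F_2/F_3$ is central and of exponent 2 in $F/F_3$, and it is generated by $x_0^2$ and the $[x_i,x_j]$. So we can write
$$c\equiv x_2\,x_0^{2\kappa}\prod_{i<j}[x_i,x_j]^{\mu_{ij}}\mod F_3,\qquad \kappa,\mu_{ij}\in\{0,1\}.$$
In $\operatorname{Gal}(\mathbb Q_\infty/\mathbb Q)\simeq\mathbb Z_2$ the elements $c,x_1,\dots,x_4$ are trivial and $x_0$ is a generator. Hence $\kappa=0$.

By Proposition 3.b), for $i=1,3,4$ the only commutator involving $x_0$ that occurs in $r_i$ modulo $F_3$ is $[x_0,x_i]$. After multiplying $c$ by some of these $r_i$, we may assume that $\mu_{01}=\mu_{03}=\mu_{04}=0$. Conjugating $c$ by $x_j$ multiplies it by $[x_2,x_j]$ modulo $F_3$, so we can also remove all commutators involving $x_2$. Only $\mu_{13}$, $\mu_{14}$ and $\mu_{34}$ remain.

For $(i,j)=(1,3),(1,4),(3,4)$, apply Lemma 3 with $(m,q)=(p_1,p_3),(p_1,p_4),(2p_3,p_4)$ respectively. This is possible by C). The completions of $M$ above 2 are unramified 2-extensions of $\mathbb Q_2(\sqrt5)$ or $\mathbb Q_2(\sqrt{10})$, so they lie in $\widetilde{\mathbb Q}_2$. Together with Lemma 3.a), this shows that $M\subset\Omega$.

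The map $F\to\operatorname{Gal}(M/\mathbb Q)$ kills $F_3$ by Lemma 3.b), and it kills $x_l$ for $l\notin\{0,i,j\}$. So $c$ has the same image as $[x_i,x_j]^{\mu_{ij}}$. Since $M$ is complex, $\mu_{ij}=1$. □

## 5. Construction

Let $W=\mathbb Z_2[\omega]$, where $\omega^2+\omega+1=0$, and let $R=W[[T_1,\dots,T_8]]$. Define elements of $R$ by
$$(s,t,B,\theta,a_1,b_1,a_4,b_4)=(\omega,\omega,\omega^2,\omega^2,1,\omega^2,\omega^2,1)+(T_1,\dots,T_8).\tag{1}$$
Notice that $s$, $t$, $s+1$, $t+1$, $B$ and $1-\theta$ are units. Put
$$\alpha_2=(1,0),\qquad\alpha_3=(0,B),$$
$$\alpha_0=s\alpha_2+t\alpha_3,\qquad\alpha_1=a_1\alpha_2+b_1\alpha_3,\qquad\alpha_4=a_4\alpha_2+b_4\alpha_3,$$
and
$$X_0=\langle\alpha_0,\theta\rangle,\qquad X_i=\langle\alpha_i,1\rangle\ \ (1\le i\le4),\qquad B_{ij}=\alpha_i\wedge\alpha_j .$$
As $X_1,\dots,X_4$ are pure, $x_i\mapsto X_i$ defines a homomorphism $F\to P(R)$.

By Lemma 2.c) and Proposition 3.b), the images of the $y_i$ have representatives $Y_i\in H^\times$ such that
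$$Y_1\equiv X_0X_2,\quad Y_2\equiv X_0X_1X_3,\quad Y_3\equiv X_0X_2X_4,\quad Y_4\equiv X_0X_3\mod2 .\tag{2}$$
By Lemma 2 and Proposition 4, the image of $c$ has a representative
$$C\equiv X_2\bigl(1+2h(X_1,X_3)+2h(X_1,X_4)+2h(X_3,X_4)\bigr)\mod4 .$$
Since $X_2$ is pure, $f=\frac12\operatorname{Re}C$ lies in $R$.

For $1\le i,j\le4$ we have $(X_jX_i)^{-1}\equiv X_iX_j\equiv X_i\cdot X_j+X_i\times X_j\bmod2$. Thus $h(X_i,X_j)$ is congruent to $(X_i\cdot X_j)(X_i\times X_j)$ plus a scalar, and
$$\operatorname{Re}\bigl(X_2\,h(X_i,X_j)\bigr)\equiv(X_i\cdot X_j)\det(X_2,X_i,X_j)\mod 2 .$$
Lemma 1 now gives
$$f\equiv\sum_{(i,j)=(1,3),(1,4),(3,4)}(1+B_{ij})(B_{ij}+B_{2i}+B_{2j})\mod2 .\tag{3}$$

Put $e_i=v(X_i)\times v(Y_i)$. Let $J\subseteq R$ be the ideal generated by
$$\text{the coordinates of }e_1,e_2,e_3,\qquad e_4\cdot w,\qquad f .$$
The vector $e_i$ is orthogonal to $v(X_i)$, which has a unit coordinate. So two of the three coordinates of $e_i$ suffice, and $J$ is generated by eight elements.

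**Lemma 4.** *The maximal ideal $\mathfrak m$ of $R$ contains $J$, and it is the only prime ideal containing $J+2R$. Moreover $e_4\equiv0\bmod\mathfrak m$, and*
$$B_{12}\equiv B_{14}\equiv B_{34}\equiv\omega,\qquad B_{13}\equiv B_{23}\equiv B_{24}\equiv\omega^2\mod\mathfrak m .$$

*Proof.* We work in $R/\mathfrak p$, where $\mathfrak p$ is a prime ideal containing 2. By (2) and Lemma 1.c), we have $Y_i=\langle\beta_i,\lambda_i\rangle$ with the following values.

| $i$ | $\beta_i$ | $\lambda_i$ |
|---|---|---|
| 1 | $(s+1)\alpha_2+t\alpha_3$ | $\theta+1+tB$ |
| 2 | $(s+a_1)\alpha_2+(t+b_1+1)\alpha_3$ | $\theta+B(sb_1+ta_1+s+a_1)$ |
| 3 | $(s+a_4+1)\alpha_2+(t+b_4)\alpha_3$ | $\theta+B(sb_4+ta_4+t+b_4)$ |
| 4 | $s\alpha_2+(t+1)\alpha_3$ | $\theta+1+sB$ |

Since $(\alpha,\tau)$ are linear coordinates for the vector part, $e_i=0$ means that $\beta_i=\lambda_i\alpha_i$. By Lemma 1.a), $e_4\cdot w=0$ means that $\beta_4\wedge\alpha_4=0$.

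Put $Q=(s+1)(t+1)$ and $u=1+s+t=Q+st$. The $\alpha_3$-coordinate for $i=2$ gives $b_1=t+1$, and the $\alpha_2$-coordinate for $i=3$ gives $a_4=s+1$. The equations for $i=1$ then become $\lambda_1=t/(t+1)$ and $a_1=Q/t$, and the equation for $i=4$ becomes $b_4=Q/s$. The two remaining equations are $\lambda_2=u/t$ and $\lambda_3=u/s$.

Inserting the values of the $\lambda_i$, we see that the system $e_1=e_2=e_3=0$, $e_4\cdot w=0$ is equivalent to
$$a_1=Q/t,\qquad b_1=t+1,\qquad a_4=s+1,\qquad b_4=Q/s$$
together with
$$\theta=tB+\frac1{t+1},\qquad u+BQ=t(\theta+Bu),\qquad u+BQ=s(\theta+Bu).\tag{4}$$

Substituting the first equation of (4) in the second gives $B(s+1)=u+t/(t+1)$. Hence $u+BQ=t(s+t)$, and so $\theta+Bu=s+t$. The third equation now reads $(s+t)^2=0$. Therefore
$$s=t,\qquad B=\theta=\frac1{(t+1)^2},\qquad a_1=b_4=\frac{(t+1)^2}t,\qquad b_1=a_4=t+1 .\tag{5}$$
Conversely, the values (5) satisfy the system. They also give $\lambda_4=t/(t+1)$ and $\beta_4=\lambda_4\alpha_4$, that is, $e_4=0$.

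From (5) we find
$$B_{12}=B_{34}=\frac1{t+1},\qquad B_{13}=B_{24}=\frac1t,\qquad B_{23}=\frac1{(t+1)^2},\qquad B_{14}=\frac1{t^2},$$
and (3) becomes
$$f=\frac1{t^2(t+1)}+\frac{t+1}{t^4}+\frac1{(t+1)^3}=\frac{(t^2+t+1)^2}{t^4(t+1)^3}.$$
As $t-\omega^2$ is a unit, $f=0$ if and only if $t=\omega$. For $t=\omega$ the values (5) are the constant terms in (1). So $J\subseteq\mathfrak p$ if and only if all the $T_n$ lie in $\mathfrak p$, that is, if and only if $\mathfrak p=\mathfrak m$. The remaining claims follow by putting $t=\omega$ above. □

The ring $R$ has dimension 9, and $J\subseteq\mathfrak m$ has eight generators. So $\dim R/J\ge1$ by Krull's theorem. By Lemma 4 the ring $R/(J+2R)$ is finite, hence $R/J$ is a finitely generated $W$-module. Its quotient by a prime ideal of dimension 1 is therefore an order in a finite extension of $\mathbb Q_2$. We obtain a local homomorphism
$$R/J\longrightarrow\mathcal O$$
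to the ring of integers of that extension.

Let $\rho:F\to P(\mathcal O)$ be the resulting homomorphism. From now on $H$, $\mathfrak m$, $X_i$, $Y_i$, $C$ and $e_i$ refer to $\mathcal O$.

We have imposed only one of the two equations needed for $e_4=0$. The other one follows from the redundancy among the relators.

**Proposition 5.** *The homomorphism $\rho$ factors through $G$.*

*Proof.* We have $\rho(r_1)=\rho(r_2)=\rho(r_3)=1$ because $e_1=e_2=e_3=0$. Also $\rho(r_\infty)=1$ because $C$ is pure. By Proposition 3.a) it suffices to show that $e_4=0$. The same proposition shows that each of $\rho(r_0)$ and $\rho(r_4)$ lies in the normal closure of the other.

Suppose that $e_4\neq0$, and let $I=\pi\mathcal O$ be the ideal generated by its coordinates. Then $I\subseteq\mathfrak m$ by Lemma 4. Put $h_i=h(X_i,Y_i)$, so that $\rho(r_i)$ is the class of $1+2h_i$.

The quaternion $h_4=(Y_4X_4)^{-1}e_4$ lies in $IH$ but not in $\mathfrak mIH$. By Lemma 2.a), its real part lies in $I^2\subseteq\mathfrak mI$. So by Lemma 2.b), $\rho(r_4)$ is a central element of order 2 in $P(\mathcal O)/P_{\mathfrak mI}$. Since $\rho(r_0)$ has the same normal closure, it is the same element of this quotient. Thus
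$$v(h_0)\equiv v(h_4)\mod\mathfrak mI .$$

Now $\operatorname{Re}(X_0h_0)=0$ by Lemma 2.a), and $\operatorname{Re}X_0=1-\theta$ is a unit. Hence $\operatorname{Re}h_0\in I$, and then $\operatorname{Re}h_0=-\mathrm N(h_0)\in\mathfrak mI$. It follows that $h_0\equiv h_4\bmod\mathfrak mIH$, and so
$$\operatorname{Re}\bigl(X_0(Y_4X_4)^{-1}e_4\bigr)\in\mathfrak mI .$$

By (2) and Lemma 1.c) we have $X_0(Y_4X_4)^{-1}\equiv X_3X_4\bmod\mathfrak m$. Let $\bar e\ne0$ be the reduction of $e_4/\pi$. We have just shown that $\bar e$ is orthogonal to the reduction of $v(X_3X_4)$. It is orthogonal to the reduction of $v(X_4)$ by the definition of $e_4$, and to $w$ by the definition of $J$. But Lemmas 1 and 4 give
$$\det\bigl(v(X_3X_4),v(X_4),w\bigr)\equiv(\alpha_3+\alpha_4)\wedge\alpha_4=B_{34}\equiv\omega\mod\mathfrak m .$$
Hence $\bar e=0$, a contradiction. □

*Proof of Theorem 1.* By Lemmas 1.b) and 4, the determinants of the triples $(X_i,X_j,X_l)$ with $ijl=123,\,124,\,134,\,234$ are congruent to $\omega,\omega^2,\omega^2,\omega$ modulo $\mathfrak m$. So $\rho(G)$ is semisimple by Proposition 1.

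Let $L\subseteq\Omega$ be the compositum of $\mathbb Q_\infty$ and the fixed field of $\ker\rho$. Then $\operatorname{Gal}(L/\mathbb Q_\infty)$ is isomorphic to a normal subgroup of $\rho(G)$ with abelian quotient. A semisimple Lie algebra has no nonzero abelian quotient, so this subgroup is open. Hence $\operatorname{Gal}(L/\mathbb Q_\infty)$ is semisimple. So is $\operatorname{Gal}(Lk/k_\infty)$, which has index at most 2 in it.

It remains to check that $Lk/k_\infty$ is unramified. At the primes above the $p_i$ this follows from Abhyankar's lemma, since $p_i$ ramifies in $k$ and has ramification index at most 2 in $L$. Above 2 it holds because $\widetilde{\mathbb Q}_2$ is unramified over the cyclotomic $\mathbb Z_2$-extension of $\mathbb Q_2$. The other finite primes are unramified in $L$, and $k$ has no real place. □

**Remark.** The image $\rho(x_0)$ of the inertia generator at 2 has infinite order. In fact, the ratio $\zeta$ of the eigenvalues of $X_0$ satisfies
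$$(1+\zeta)^2/\zeta=4(\operatorname{Re}X_0)^2/\mathrm N(X_0)\in4\mathcal O^\times .$$
The only root of unity of 2-power order with this property is $\zeta=1$, and $X_0$ is not a scalar.

We finish by counting the fields to which Theorem 1 applies.

*Proof of Theorem 2.* We first show that if the primes of an admissible quadruple are chosen in the order $p_1,p_3,p_4,p_2$, then at each step the possible choices have positive density. For $p_1$ and $p_2$ this is Dirichlet's theorem.

For $p_4$, let $A=\mathbb Q(\sqrt{-1},\sqrt2,\sqrt{p_1},\sqrt{p_3})$. Each of $\varepsilon_{p_1}$, $\varepsilon_{2p_3}$ and $\varepsilon_{p_1}\varepsilon_{2p_3}$ has conjugates of both signs, so none of them is a square in the abelian field $A$. Thus $A'=A(\sqrt{\varepsilon_{p_1}},\sqrt{\varepsilon_{2p_3}})$ has degree 4 over $A$. It is normal over $\mathbb Q$, because both units have norm $-1$. Hence some automorphism of $A'$ fixes $\sqrt{-1}$ and $\sqrt{p_1}$, and changes the signs of $\sqrt2$, $\sqrt{p_3}$, $\sqrt{\varepsilon_{p_1}}$ and $\sqrt{\varepsilon_{2p_3}}$. Any prime with this Frobenius automorphism can serve as $p_4$, and Chebotarev's theorem applies. For $p_3$ we argue in the same way with $\mathbb Q(\sqrt{-1},\sqrt2,\sqrt{p_1},\sqrt{\varepsilon_{p_1}})$.

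Call a sequence of distinct primes *good* if it is an initial segment of a list of admissible quadruples, each written in the above order. We claim that for every $n$ and every $\eta>0$ there are finitely many good sequences of length $n$ such that the integers divisible by none of their products have density less than $\eta$.

This is clear for $n=0$. Suppose that $g$ sequences of length $n$ work for $\eta/2$. For each of them, choose a finite set of primes $q$ which continue it, with
$$\prod_q(1-1/q)<\frac{\eta}{2g}.$$
This is possible because the sum of $1/q$ over a set of primes of positive density diverges. The sequences of length $n+1$ obtained in this way work for $\eta$, and the claim follows.

Fundamental discriminants have positive density among the negative integers. Taking $n=4N$, we conclude that for a set of $k$ of density 1, the discriminant is divisible by the primes of $N$ pairwise disjoint admissible quadruples. Let $L_1,\dots,L_N$ be the corresponding fields $L$ from the proof of Theorem 1.

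The field $L_j\cap L_1\cdots L_{j-1}$ is normal over $\mathbb Q$ and unramified at all odd primes. By Proposition 3 its Galois group is generated by the image of $x_0$. Since the field contains $\mathbb Q_\infty$, it equals $\mathbb Q_\infty$. Therefore
$$\operatorname{Gal}(L_1\cdots L_N/\mathbb Q_\infty)\simeq\prod_{j=1}^N\operatorname{Gal}(L_j/\mathbb Q_\infty)$$
is semisimple of dimension at least $3N$. The same is true of its open subgroup $\operatorname{Gal}(L_1\cdots L_Nk/k_\infty)$, which is a quotient of $G(k_\infty)$. □

## References

Standard facts on $p$-adic Lie groups are used as in [4].

[1] G. Böckle, *A local-to-global principle for deformations of Galois representations*, J. Reine Angew. Math. **509** (1999), 199–236.

[2] N. Boston, *Explicit deformation of Galois representations*, Invent. Math. **103** (1991), 181–196.

[3] F. Castella, C. Wang-Erickson, *Class groups and local indecomposability for non-CM forms*, with an appendix by H. Hida, arXiv:1807.02499.

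[4] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge University Press, 1999.

[5] J.-M. Fontaine, B. Mazur, *Geometric Galois representations*, in: Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995, 41–78.

[6] E. Ghate, V. Vatsal, *On the local behaviour of ordinary $\Lambda$-adic representations*, Ann. Inst. Fourier **54** (2004), 2143–2162.

[7] H. Koch, *Galois theory of $p$-extensions*, Springer, 2002.

[8] Y. Mizusawa, *On unramified pro-$p$ Galois groups over cyclotomic $\mathbb Z_p$-extensions — a survey*, RIMS Kôkyûroku Bessatsu **B4** (2007), 223–233.

[9] Y. Mizusawa, *On the maximal unramified pro-2-extension over the cyclotomic $\mathbb Z_2$-extension of an imaginary quadratic field*, J. Théor. Nombres Bordeaux **22** (2010), 115–138.

[10] Y. Mizusawa, M. Ozaki, *Abelian 2-class field towers over the cyclotomic $\mathbb Z_2$-extensions of imaginary quadratic fields*, Math. Ann. **347** (2010), 437–453.

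[11] A. Scholz, *Über die Lösbarkeit der Gleichung $t^2-Du^2=-4$*, Math. Z. **39** (1935), 95–111.

[12] J.-P. Serre, *Structure de certains pro-$p$-groupes (d'après Demuškin)*, Séminaire Bourbaki 1962/63, exposé 252.

[13] K. Wingberg, *On the Fontaine–Mazur conjecture for CM-fields*, Compositio Math. **131** (2002), 341–354.
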